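\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introtheorem}{Theorem}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
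\newcommand{\op}{\mathsf{op}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Wald}{\mathsf{Wald}_\infty^{\mathsf{gd}}}
\newcommand{\Catp}{\mathsf{Cat}_\infty^{p}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\KR}{\mathsf{KR}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\BK}{\mathsf{BK}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Pn}{\mathsf{Pn}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\hyp}{\mathsf{hyp}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Surg}{\mathsf{Surg}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sh}{\mathsf{a}}
\newcommand{\hrt}{\heartsuit}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator*{\colim}{colim}

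\title[Real algebraic $K$-theory beyond the stable case]{Comparing two frameworks for real algebraic $K$-theory beyond the stable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the real $K$-theory genuine $C_2$-spectrum of an arbitrary Waldhausen $\infty$-category with genuine duality is the connective cover of the real $K$-theory spectrum of a universally associated Poincar\'e $\infty$-category. This removes the stability hypothesis from the comparison theorem of Heine, Spitzweck and Verdugo.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Real algebraic $K$-theory packages algebraic $K$-theory, hermitian $K$-theory and $L$-theory into one genuine $C_2$-spectrum. There are two $\infty$-categorical frameworks for it, and neither asks that $2$ be invertible. Calm\`es et al.\ \cite{CDH1,CDH2} attach a spectrum $\KR'$ to a Poincar\'e $\infty$-category, which is stable by definition. Heine, Spitzweck and Verdugo \cite{HSV} attach a connective spectrum $\KR$ to a Waldhausen $\infty$-category with genuine duality, which need only be exact.

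In \cite{HSVcomp} the latter authors prove that the two theories agree on \emph{stable} input. This leaves out the examples for which the second framework is more general. Without dualities the corresponding gap is closed by the Gillet--Waldhausen theorem: an exact $\infty$-category $\cE$ has the same $K$-theory as Klemenc's stable envelope $\St(\cE)$ \cite{Kle}. In this generality it is due to Saunier and Winges \cite{Sau,SW}, and another proof was recently given by Harpaz and Marlowe \cite{HM}.

With dualities, two non-stable cases were known. The parametrised surgery of Hebestreit and Steimle \cite{HS} applies to hearts of weight structures, where every exact sequence splits. The work of Schlichting \cite{Sch2} and Marlowe--Schlichting \cite{MS} allows non-split sequences, but starts from ordinary exact categories, possibly with weak equivalences, and so is $\mathbb Z$-linear. As pointed out in the introduction of \cite{HS}, neither result contains the other. For instance, neither applies in general to the exact $\infty$-category of vector bundles on a non-affine spectral scheme.

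Here we prove the comparison with no hypothesis on the input.

\begin{introtheorem}[Theorem \ref{main}]\label{introA}
Every Waldhausen $\infty$-category with genuine duality $\cE$ has an associated Poincar\'e $\infty$-category $\Env(\cE)$, and there is a natural equivalence of genuine $C_2$-spectra
\[
\KR(\cE)\simeq\tau_{\geq0}\KR'(\Env(\cE)).
\]
In particular, the geometric fixed points of $\KR(\cE)$ are $\tau_{\geq0}\LL(\Env(\cE))$.
\end{introtheorem}

For stable $\cE$ we have $\Env(\cE)=\cE$, and this is the main theorem of \cite{HSVcomp}, which we use; see Remark \ref{truncation} concerning the truncation. We call $\Env(\cE)$ the \emph{Poincar\'e envelope}. It is determined by a universal property.

\begin{introtheorem}[Theorem \ref{envelope}]\label{introB}
The inclusion $\Catp\subset\Wald$ has a left adjoint $\Env$. The stable $\infty$-category underlying $\Env(\cE)$ is $\St(\cE)$, and the genuine duality of $\cE$ is the restriction of that of $\Env(\cE)$.
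\end{introtheorem}

Poincar\'e envelopes carry what we call Poincar\'e heart structures (Definition \ref{pheart}). The main step towards Theorem \ref{introA} is a theorem of the heart for these.

\begin{introtheorem}[Theorem \ref{heart}]\label{introC}
If $\cC$ is a Poincar\'e $\infty$-category with a Poincar\'e heart structure, then $\cC^\hrt\subset\cC$ induces an equivalence on realizations of hermitian $Q$-constructions.
\end{introtheorem}

It also recovers the part of $\KR'$ which the truncation discards. Let $\cE^{[m]}\subset\St(\cE)$ consist of the complexes concentrated in degrees between $0$ and $m$, with the $m$-fold shifted genuine duality, and let $\sigma$ be the sign representation.

\begin{introtheorem}[Theorem \ref{shifts}]\label{introD}
For every Waldhausen $\infty$-category with genuine duality $\cE$ we have
\[
\KR'(\Env(\cE))\simeq\colim_{m\geq0}\Sigma^{m\sigma-m}\KR(\cE^{[m]}).
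\]
For every $n\in\mathbb Z$ the group $\LL_n(\Env(\cE))$ is the Witt group of $\cE^{[-n]}$.
\end{introtheorem}

As a further application, Corollary \ref{localisation} gives a real version of the localisation theorem of \cite{HM}.

We obtain the Poincar\'e structure of $\Env(\cE)$ by sheafifying the given forms. The topology is that of the Gabriel--Quillen embedding; see \cite{Sch1} for its use with quadratic functors on ordinary exact categories, and \cite{NW} for additive sheaves on exact $\infty$-categories. To prove Theorem \ref{introC} we filter a cobordism category by the connectivity of its objects and morphisms, an idea of Galatius and Randal-Williams \cite{GRW} brought into algebra in \cite{HS}. The obstruction groups which vanish in \cite{HS} are here only locally zero, and we treat both steps of the filtration differently. For objects we use Quillen's Theorem A, reducing the obstructions for a finite diagram to a single class. For morphisms we apply the result on objects in each degree of a second $Q$-construction, after which additivity suffices.

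\section{Background}

We fix notation and state the results that we import. All exact and Poincar\'e $\infty$-categories are small. We write $\map$ for mapping spaces and $\hom$ for mapping spectra. Extension-closed subcategories are full and contain $0$.

\subsection{Input}

A Waldhausen $\infty$-category with genuine duality \cite[Section 2.1]{HSVcomp} consists of an exact $\infty$-category $\cE$, a duality $D$ exchanging cofibrations and fibrations, and a right fibration $H\to\cH(\cE)$ over the hermitian objects. The right fibration $\cH(\cE)\to\cE$ is classified by
\[
q^s(X)=\map(X,DX)^{hC_2},
\]
so $H$ amounts to a presheaf of spaces $q$ with a map $q\to q^s$. Points of $q(X)$ are called forms. Of the axioms we need the following two.
\begin{enumerate}
\item[(W1)] The space $q(0)$ is contractible.
\item[(W2)] The presheaf on $\cH(\cE)$ classifying $H$ sends squares lying over pushouts along cofibrations to pullback squares.
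\end{enumerate}
These objects form a preadditive $\infty$-category $\Wald$. We write $\Pn(\cE)$ for the space of Poincar\'e objects, that is, of pairs $(X,\xi\in q(X))$ for which the induced map $X\to DX$ is an equivalence. It is the fixed point space of the genuine $C_2$-space $\cE^\simeq$.

A Poincar\'e $\infty$-category $(\cC,\Phi)$ has a bilinear part $B(X,Y)=\hom(X,DY)$ and an exact linear part $\Lambda\colon\cC^\op\to\Sp$. Writing $B^\Delta(X)=B(X,X)$, there are a fiber sequence and a map
\begin{equation}\label{linear}
(B^\Delta)_{hC_2}\to\Phi\to\Lambda,\qquad\qquad \Phi\to\Phi^s:=(B^\Delta)^{hC_2},
\end{equation}
and the fiber of the latter map is exact \cite[Section 1.1]{CDH1}. The forgetful functor to stable $\infty$-categories has a two-sided adjoint $\Hyp$, where $\Hyp(\cC)=\cC\times\cC^\op$ has vanishing linear part and $\Pn\Hyp(\cC)\simeq\cC^\simeq$.

Setting $q=\Omega^\infty\Phi$ identifies $\Catp$ with the full subcategory of $\Wald$ on the stable objects \cite[Theorem 6.5]{HSVcomp}. The Poincar\'e functors $(\cC,\Phi)\to(\cD,\Psi)$ refining an exact duality preserving functor $f$ are the maps $\Phi\to f^*\Psi$ over $\Phi^s\to f^*\Psi^s$. A subcategory of $\cC$ closed under extensions and $D$ is an object of $\Wald$ by restriction.

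\subsection{The real $S_\bullet$-construction}

An object $A$ of $S_n\cE$ is a diagram $(A_{i,j})$ indexed by $\Ar[n]$. It is determined by the filtration $A_{0,1}\to\dots\to A_{0,n}$, whose graded pieces we denote by $\gr_aA=A_{a-1,a}$. The genuine duality is restricted from the cotensor $\cE^{\Ar[n]}$. Thus $(DA)_{i,j}=D(A_{n-j,n-i})$, and a form on $A$ provides a lift to $H$ of the restriction of $A$ to $\cH(\Ar[n])=\{(i,j):i+j\leq n\}$.

We put $\cQ_l\cE=S_{[l]*[l]^\op}\cE=S_{2l+1}\cE$. For a Poincar\'e $\infty$-category $\cC$ this is the hermitian $Q$-construction of \cite{CDH2}, by \cite[Theorem 5.3 and Remark 6.6]{HSVcomp}. Under this identification $A$ corresponds to the diagram $(i\leq j)\mapsto A_{i,2l+1-j}$ on $\Tw[l]$, and the Poincar\'e structure is the limit of $\Phi$ over this diagram.

\begin{notation}
Let $\W(\cE)=|\Pn\,\cQ_\bullet\cE|$ and $\BK(\cE)=|(\cQ_\bullet\cE)^\simeq|$. We call $\pi_0\W(\cE)$ the Witt group of $\cE$.
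\end{notation}

These are the fixed points and the underlying space of the real realization $|S_\bullet(\cE)^\simeq|$.

\begin{theorem}[{\cite[Sections 8--10]{HSV}}]\label{hsv}
Let $\cE\in\Wald$.
\begin{enumerate}
\item The genuine $C_2$-spectrum $\KR(\cE)$ is connective. Naturally in $\cE$, its underlying infinite loop space is $\Omega\BK(\cE)$, and that of its fixed points is $\fib(\W(\cE)\to\BK(\cE))$.
\item (Additivity.) The map $(\gr_2,\gr_1)\colon\W(S_3\cE)\to\W(\cE)\times\BK(\cE)$ is an equivalence.
\end{enumerate}
\end{theorem}

\subsection{Stable envelopes}

A \emph{heart structure} \cite{Sau} on a stable $\infty$-category $\cC$ is a pair of extension-closed subcategories $\cC_{\geq0}$ and $\cC_{\leq0}$, closed under finite colimits and finite limits respectively, such that every $X$ sits in a fiber sequence $Y\to X\to Z$ with $Y\in\cC_{\leq0}$ and $Z\in\cC_{\geq1}$. Here $\cC_{\geq n}=\Sigma^n\cC_{\geq0}$ and $\cC_{\leq n}=\Sigma^n\cC_{\leq0}$. It is \emph{bounded} if every object lies in some $\cC_{[a,b]}=\cC_{\geq a}\cap\cC_{\leq b}$. Its \emph{heart} is $\cC^\hrt=\cC_{[0,0]}$.

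\begin{remark}\label{covers}
If $X\in\cC_{\geq0}$, the object $Y$ above lies in the heart. After shifting, every $X\in\cC_{\geq p}$ receives a map $\Sigma^pP\to X$ with $P\in\cC^\hrt$ and cofiber in $\cC_{\geq p+1}$. In the bounded case, induction shows that $\cC_{\geq0}$ is generated under extensions by the $\Sigma^n\cC^\hrt$ with $n\geq0$. The dual statement holds for $\cC_{\leq0}$.
\end{remark}

\begin{theorem}[\cite{Kle,Sau,SW}]\label{stable}
Let $\cE$ be an exact $\infty$-category.
\begin{enumerate}
\item There is a stable $\infty$-category $\St(\cE)$ containing $\cE$ as an extension-closed subcategory with the induced exact structure. For stable $\cD$, restriction is an equivalence between the $\infty$-categories of exact functors $\St(\cE)\to\cD$ and $\cE\to\cD$.
\item There is a bounded heart structure on $\St(\cE)$ whose heart is the weak idempotent completion of $\cE$. It thus consists of the $Z$ such that $Z\oplus U\in\cE$ for some $U\in\cE$.
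\item If $\cC$ has a bounded heart structure, then $\St(\cC^\hrt)\to\cC$ is an equivalence.
\item The map $\BK(\cE)\to\BK(\St(\cE))$ is an equivalence.
\end{enumerate}
\end{theorem}

The inclusion of stable into exact $\infty$-categories is equivariant for the action by opposites. Hence the adjunction of (1) passes to homotopy fixed points: a duality on $\cE$ extends to $\St(\cE)$, and $\cE\to\St(\cE)$ is the initial exact duality preserving functor to a stable $\infty$-category with duality. In particular $B$ and $\Phi^s$ are defined on $\St(\cE)$, and $q^s=\Omega^\infty\Phi^s|_\cE$.

\section{Forms as a sheaf of spectra}

Fix an exact $\infty$-category $\cE$ and put $\cC=\St(\cE)$. A genuine duality provides spaces of forms, whereas a Poincar\'e structure takes values in spectra. This section supplies the tools for passing from the former to the latter.

\subsection{Sheaves on an exact $\infty$-category}

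We give $\cE$ the Grothendieck topology in which a sieve covers if it contains a fibration. Sheaves are the presheaves satisfying \v Cech descent along all fibrations. We write $\sh$ for sheafification, and call the maps inverted by $\sh$ local equivalences.

\begin{definition}
A presheaf of abelian groups $F$ is \emph{effaceable} if every element of every $F(X)$ vanishes after restriction along some fibration $Y\to X$. A presheaf of spectra $G$ is \emph{locally connective} if the presheaves $\pi_iG$ are effaceable for $i<0$.
\end{definition}

The effaceable presheaves are those whose associated sheaf of abelian groups is zero. They are closed under subobjects, quotients, extensions and sums. Hence locally connective presheaves are closed under extensions and colimits. Truncations below are always formed objectwise.

\begin{lemma}\label{sheafify}
Let $G$ be a presheaf of spectra on $\cE$.
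\begin{enumerate}
\item If $\Omega^\infty G$ is a sheaf, then $G\to\sh G$ is an equivalence on connective covers.
\item If $G$ is bounded above and all $\pi_iG$ are effaceable, then $\sh G=0$. In particular, $\tau_{\geq0}G\to G$ is a local equivalence for every locally connective $G$.
\item If $G$ is connective, then $\sh G$ is locally connective.
\end{enumerate}
\end{lemma}

\begin{proof}
Sheafification of presheaves of spaces is left exact, so $\Omega^{\infty-n}\sh G\simeq\sh\Omega^{\infty-n}G$ for all $n$. This gives (1). In (2), each $\sh\Omega^{\infty-n}G$ is a truncated sheaf with trivial homotopy sheaves, hence terminal. For (3), the cofiber of $G\to\sh G$ sheafifies to zero, so its homotopy presheaves are effaceable. In negative degrees they agree with those of $\sh G$.
\end{proof}

\begin{lemma}\label{descent}
Let $Y\to Z$ be a fibration with \v Cech nerve $Y_\bullet$. Let $G$ be a presheaf of spaces or spectra on $\cE_{/Z}$ which sends exact sequences, viewed as squares with a zero corner, to pullbacks. Then $G(Z)\simeq\Tot G(Y_\bullet)$.
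\end{lemma}

\begin{proof}
Let $N$ be the fiber of $Y\to Z$. The sequence $N\to V\times_ZY\to V$ is exact and natural in $V\in\cE_{/Z}$, so $G(V)\simeq G(V\times_ZY)\times_{G(N)}G(0)$ naturally in $V$. The augmented simplicial object $Y_\bullet\times_ZY\to Y$ is split. Therefore $\Tot G(Y_\bullet)\simeq G(Y)\times_{G(N)}G(0)\simeq G(Z)$.
\end{proof}

We call a presheaf of spectra on $\cE$ \emph{additive} if it preserves finite sums, and \emph{exact} if it also sends exact sequences to fiber sequences. By Theorem \ref{stable}, exact presheaves on $\cE$ and on $\cC$ are the same thing.

\begin{proposition}\label{sheaves}
\leavevmode
\begin{enumerate}
\item The restriction to $\cE$ of a quadratic functor $\cC^\op\to\Sp$ is a sheaf.
\item If $\lambda$ is an additive presheaf, then $\sh\lambda$ is exact.
\item For $Z\in\cE$ the presheaf $\hom_\cC(-,Z)|_\cE$ is locally connective. If $\cE$ has a duality, then $B^\Delta|_\cE$ is locally connective.
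\item If $\cE\in\Wald$, then $q$ is a sheaf of spaces.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Exact presheaves are sheaves by Lemma \ref{descent}. If $\beta$ is exact in each of two variables, then
\[
\Tot_n\beta(Y_n,Y_n)\simeq\Tot_m\Tot_n\beta(Y_m,Y_n)\simeq\beta(Z,Z).
\]
So $\beta^\Delta$ and $(\beta^\Delta)^{hC_2}$ are sheaves. A quadratic functor maps to a functor of the latter kind with exact fiber.

(2) The presheaf $y(Z)=\tau_{\geq0}\hom_\cC(-,Z)|_\cE$ corepresents evaluation at $Z$ on additive presheaves. So an additive presheaf is exact if and only if it is right orthogonal to all shifts of the total cofibers of $y(X)\to y(Y)\to y(Z)$, for exact sequences $X\to Y\to Z$. Such a total cofiber is the cokernel of $\pi_0y(Y)\to\pi_0y(Z)$, placed in degree $0$. It is effaceable because fibrations are stable under pullback, and so it is killed by $\sh$. Let $\lambda\to\lambda'$ be the reflection onto exact presheaves. Its fiber lies in the localizing subcategory generated by these total cofibers, so it is a local equivalence. By (1) we get $\sh\lambda\simeq\lambda'$.

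(3) By the Yoneda lemma, $\hom_\cC(-,Z)|_\cE$ is the reflection of $y(Z)$ onto exact presheaves. It is therefore $\sh y(Z)$, and Lemma \ref{sheafify}(3) applies. A class in $\pi_iB(X,X)$ which vanishes in $\pi_iB(Y,X)$ also vanishes in $\pi_iB(Y,Y)$, which gives the second claim.

(4) By (1) the presheaf $q^s$ is a sheaf. So descent along $Y\to Z$ can be checked on the fibers over each $\beta\in q^s(Z)$. There it follows from (W2) and Lemma \ref{descent}, applied to the restriction of $H$ to $\cH(\cE)_{/(Z,\beta)}\simeq\cE_{/Z}$.
\end{proof}

\subsection{Adding forms}

Suppose that $\cE$ has a duality. Let $\cP$ be the $\infty$-category of presheaves of spaces on $\cE$ with contractible value at $0$. Let $\cR\subset\cP_{/q^s}$ be the full subcategory of those $r\to q^s$ for which all squares
\begin{equation}\label{sumsquare}
\begin{tikzcd}
r(X\oplus Y)\ar[r]\ar[d]&r(X)\times r(Y)\ar[d]\\
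q^s(X\oplus Y)\ar[r]&q^s(X)\times q^s(Y)
\end{tikzcd}
\end{equation}
are pullbacks. If $\cE\in\Wald$, then $q\in\cR$ by (W1) and (W2). That forms can be added is familiar from \cite{HSV}; we need the following uniqueness statement.

\begin{lemma}\label{addition}
The functor $\Omega^\infty$ is an equivalence onto $\cR$ from the $\infty$-category of those presheaves of connective spectra over $\Phi^s|_\cE$ whose underlying object lies in $\cR$.
\end{lemma}

\begin{proof}
Condition \eqref{sumsquare} says that $r\to q^s$ is right orthogonal to $G\vee G'\to G\times G'$ for representable $G$ and $G'$. Both sides preserve weakly contractible colimits in each variable. Every $G\in\cP$ is such a colimit of representables, since $\cE_{/G}$ has an initial object. So the orthogonality holds for all $G,G'\in\cP$, and by induction for $G_1\vee\dots\vee G_n\to G_1\times\dots\times G_n$.

The commutative monoid structure of $q^s$ makes $\cP_{/q^s}$ symmetric monoidal, and its commutative algebras are the commutative monoids over $q^s$ \cite[Section 2.2.2]{HA}. The full suboperad on $\cR$ is unital. By the orthogonality, inserting units identifies its space of operations $(r_1,\dots,r_n)\to r$ with $\prod_i\map_\cR(r_i,r)$. It is thus a cocartesian $\infty$-operad, and the forgetful functor from its commutative algebras to $\cR$ is an equivalence \cite[Section 2.4.3]{HA}.

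It remains to see that the resulting monoids $r(X)$ are grouplike. By \eqref{sumsquare} we have $r(X\oplus X)\simeq r(X)\times r(X)\times\Omega^\infty B(X,X)$ as monoids, the first factor being included by $\mathrm{pr}_1^*$. For $\xi\in\pi_0r(X)$, the pullback of $\xi$ along $(1,-1)\colon X\oplus X\to X$ is therefore $\mathrm{pr}_1^*\xi+\zeta$ for some $\zeta$. Restricting along the diagonal gives $0=\xi+\Delta^*\zeta$.
\end{proof}

\section{The Poincar\'e envelope}

We now construct the left adjoint of Theorem \ref{introB} and describe the structure that its values carry.

\subsection{Construction and universal property}

\begin{construction}\label{constr}
Let $\cE\in\Wald$ and $\cC=\St(\cE)$. By Lemma \ref{addition} the map $q\to q^s$ lifts to a map $\mathbf q\to\Phi^s|_\cE$ with $\mathbf q$ connective. By \eqref{sumsquare} it induces on cross effects the connective cover $b\to B|_{\cE\times\cE}$. Restriction along diagonals gives the left square in a map of cofiber sequences
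\[
\begin{tikzcd}
(b^\Delta)_{hC_2}\ar[r]\ar[d]&\mathbf q\ar[r]\ar[d]&\lambda\ar[d]\\
(B^\Delta)_{hC_2}|_\cE\ar[r]&\Phi^s|_\cE\ar[r]&\Lambda^s|_\cE,
\end{tikzcd}
\]
where $\Lambda^s$ is the linear part of $\Phi^s$. The upper left map is an equivalence on cross effects, so $\lambda$ is additive. It is also connective. By Proposition \ref{sheaves} the sheaf $\sh\lambda$ extends to an exact functor $\Lambda\colon\cC^\op\to\Sp$ with a map to $\Lambda^s$. We set
\[
\Phi=\Lambda\times_{\Lambda^s}\Phi^s,\qquad\Env(\cE)=(\cC,\Phi).
\]
This is a Poincar\'e $\infty$-category with duality $D$ and linear part $\Lambda$, and it comes with a map $\mathbf q\to\Phi|_\cE$ over $\Phi^s|_\cE$.
\end{construction}

\begin{theorem}\label{envelope}
Let $\cE\in\Wald$.
\begin{enumerate}
\item The map $\mathbf q\to\Phi|_\cE$ is both a sheafification and a connective cover. In particular, $\cE$ carries the genuine duality restricted from $\Env(\cE)$.
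\item The maps $\cE\to\Env(\cE)$ exhibit $\Env$ as a left adjoint of $\Catp\subset\Wald$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The map $b^\Delta\to B^\Delta|_\cE$ is a local equivalence by Proposition \ref{sheaves}(3) and Lemma \ref{sheafify}(2). Hence so is the induced map on homotopy orbits. Since $\lambda\to\Lambda|_\cE$ is a local equivalence, so is $\mathbf q\to\Phi|_\cE$. Its target is a sheaf, and is therefore $\sh\mathbf q$. Now use Proposition \ref{sheaves}(4) and Lemma \ref{sheafify}(1).

(2) Let $(\cD,\Psi)$ be a Poincar\'e $\infty$-category. Exact duality preserving functors from $\cC$ and from $\cE$ to $\cD$ correspond, so it suffices to compare the spaces of refinements of one such functor $f$. Put $\Psi'=f^*\Psi\times_{f^*\Psi^s}\Phi^s$. This is the fiber of a map $\Phi^s\to N$ with $N$ exact. By Lemma \ref{addition}, the comparison map is
\[
\map_{/\Phi^s}(\Phi,\Psi')\to\map_{/\Phi^s|_\cE}(\mathbf q,\Psi'|_\cE).
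\]
The two sides are the spaces of nullhomotopies of $\Phi\to N$ and of $\mathbf q\to N|_\cE$. So it is enough to show that $\hom(\Phi,N)\to\hom(\mathbf q,N|_\cE)$ is an equivalence.

The diagonal and the direct sum are adjoint on both sides, so
\[
\hom(b^\Delta,N|_\cE)\simeq\hom(b,\mathrm{pr}_1^*N|_\cE\oplus\mathrm{pr}_2^*N|_\cE)\simeq\hom(b(-,0),N|_\cE)\oplus\hom(b(0,-),N|_\cE)=0.
\]
Likewise $\hom(B^\Delta,N)=0$. Our map therefore identifies with the composite of the equivalences $\hom(\Lambda,N)\simeq\hom(\Lambda|_\cE,N|_\cE)\simeq\hom(\lambda,N|_\cE)$.
\end{proof}

\begin{corollary}\label{recognition}
Let $\cE\to(\cD,\Psi)$ be a map in $\Wald$ to a Poincar\'e $\infty$-category. Suppose that the induced functor $f\colon\St(\cE)\to\cD$ is fully faithful, that $q\to\Omega^\infty\Psi|_\cE$ is an equivalence, and that $\Psi|_\cE$ is locally connective. Then $\Phi\to f^*\Psi$ is an equivalence.
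\end{corollary}

\begin{proof}
The map is an equivalence on bilinear parts, so its cofiber is exact. It vanishes on $\cE$, since there both sides are sheafifications of $\mathbf q$ by Lemma \ref{sheafify}(2). Hence it is zero.
\end{proof}

\subsection{Poincar\'e heart structures}

\begin{definition}\label{pheart}
A \emph{Poincar\'e heart structure} on a Poincar\'e $\infty$-category $(\cC,\Phi)$ is a bounded heart structure such that $D(\cC_{\geq0})=\cC_{\leq0}$ and such that the linear part $\Lambda$ is locally connective on $\cC^\hrt$.
\end{definition}

\begin{lemma}\label{efface}
Given a Poincar\'e heart structure and $p\leq0$, the presheaf $P\mapsto\Sigma^p\Phi(\Sigma^pP)$ on $\cC^\hrt$ is locally connective. In particular, $P\mapsto\pi_0\Phi(\Sigma^pP)$ is effaceable for $p\leq-1$.
\end{lemma}

\begin{proof}
By \eqref{linear} this presheaf is an extension of $\Sigma^{-p}\Lambda$ by the homotopy orbits of an action on $\Sigma^{-p}B^\Delta$. Both are locally connective, the second by Proposition \ref{sheaves}(3) and Theorem \ref{stable}(3).
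\end{proof}

\begin{proposition}\label{classification}
For $\cE\in\Wald$, the heart structure of $\St(\cE)$ is a Poincar\'e heart structure on $\Env(\cE)$. Conversely, if $\cC$ has a Poincar\'e heart structure, then $\Env(\cC^\hrt)\to\cC$ is an equivalence.
\end{proposition}

\begin{proof}
The duality preserves $\cE$ and hence its weak idempotent completion. So it exchanges $\cC_{\geq0}$ and $\cC_{\leq0}$ by Remark \ref{covers}. The sheaf $\Lambda|_\cE=\sh\lambda$ is locally connective by Lemma \ref{sheafify}(3). The same then holds on the heart, since each object $Z$ of the heart receives a fibration $Z\oplus U\to Z$ from an object of $\cE$. The converse follows from Theorem \ref{stable}(3), Corollary \ref{recognition} and the case $p=0$ of Lemma \ref{efface}.
\end{proof}

\section{Surgery in the hermitian \texorpdfstring{$Q$}{Q}-construction}

Let $(\cC,\Phi)$ be a Poincar\'e $\infty$-category. In this section we show that, once the morphisms of the hermitian $Q$-construction are suitably restricted, its objects can be moved into the heart.

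\subsection{Heart structures on the $Q$-construction}

\begin{lemma}\label{linearQ}
The degeneracy $c\colon\cC\to\cQ_l\cC$ has the left adjoint $e(A)=A_{l,2l+1}$, and the linear part of $\cQ_l\cC$ is $\Lambda\circ e$.
\end{lemma}

\begin{proof}
The filtration $cZ$ is zero up to stage $l$ and equal to $Z$ afterwards. So a map $A\to cZ$ is a map $A_{0,2l+1}/A_{0,l}\to Z$. In terms of $\Tw[l]$ the functor $c$ forms constant diagrams, so $e$ is the colimit over $\Tw[l]$. The Poincar\'e structure of $\cQ_l\cC$ is a finite limit of values of $\Phi$. Its linear part is the same limit of values of $\Lambda$, which is $\Lambda\circ e$.
\end{proof}

\begin{lemma}\label{heartQ}
A Poincar\'e heart structure on $\cC$ induces one on $\cQ_l\cC$, whose two halves consist of the objects with all graded pieces in $\cC_{\geq0}$ and in $\cC_{\leq0}$ respectively. Its heart is $\cQ_l(\cC^\hrt)$.
\end{lemma}

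\begin{proof}
The closure properties, boundedness and compatibility with $D$ are checked on graded pieces. To decompose $A$, put $Y_0=0$. Given $Y_{i-1}\to A_{0,i-1}$, choose a fiber sequence
\[
V_i\to A_{0,i}/Y_{i-1}\to Z_i,\qquad V_i\in\cC_{\leq0},\quad Z_i\in\cC_{\geq1},
\]
and let $Y_i=\fib(A_{0,i}\to Z_i)$. This gives a fiber sequence of filtrations $Y\to A\to Z$ with $\gr_iY=V_i\in\cC_{\leq0}$ and $\gr_iZ=Z_i/Z_{i-1}\in\cC_{\geq1}$.

Let $A$ lie in the heart and let $x\in\pi_i\Lambda(eA)$ with $i<0$. Choose a fibration $P\to eA$ in $\cC^\hrt$ killing $x$. Then $A\times_{ceA}cP\to A$ is a fibration in $\cQ_l(\cC^\hrt)$, and $e$ sends it to $P\to eA$. So $\Lambda\circ e$ is locally connective.
\end{proof}

\subsection{Cobordisms and surgery data}

The simplicial space $\Pn\,\cQ_\bullet\cC$ is a complete Segal space \cite[Section 2.2]{CDH2}. We denote the associated $\infty$-category by $\Cob$; in \cite{CDH2} it is called $\Cob(\cC,\Phi^{[-1]})$. A morphism $A\in\Pn\,S_3\cC$ is a cobordism
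\[
X=A_{0,3}\longleftarrow A_{0,2}\longrightarrow A_{1,2}=Y
\]
from $X$ to $Y$. We call $\gr_1A=\fib(A_{0,2}\to Y)$ its \emph{handle}. The consecutive morphisms of an $l$-simplex $A$ have handles $\gr_1A,\dots,\gr_lA$, and their composite has handle $A_{0,l}$.

A \emph{surgery datum} on a Poincar\'e object $(X,\xi)$ is a map $T\to X$ with a nullhomotopy of $\xi|_T$. Equivalently, it is a span $0\leftarrow T\to X$ in $H$. Surgery data form an $\infty$-category with a right fibration $\Surg(X)\to\cC$. For any map $T\to X$ we put $T^\perp=\fib(X\simeq DX\to DT)$. On maximal subspaces the next statement is the surgery equivalence of \cite[Section 2.4]{CDH2}.

\begin{proposition}\label{slice}
There is an equivalence $\Cob_{X/}\simeq\Surg(X)$ sending a morphism to its handle. The target $X_T$ of the morphism corresponding to $T$ sits in a fiber sequence
\begin{equation}\label{result}
\Omega DT\to X_T\to X/T.
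\end{equation}
A map of surgery data $T\to T'$ corresponds to a morphism $X_T\to X_{T'}$ with handle $T'/T$.
\end{proposition}

\begin{proof}
Let $l\geq1$ and $n=2l+1$. An $(l-1)$-simplex of $\Cob_{X/}$ is a Poincar\'e object $A$ of $S_n\cC$ with $A_{0,n}=X$. The spans $(i,i)\leftarrow(0,i)\to(0,n)$ for $1\leq i\leq l$ lie in $\cH(\Ar[n])$. Restricting to them gives an $(l-1)$-simplex of $\Surg(X)$, compatibly with simplicial operators. This defines a functor $\Cob_{X/}\to\Surg(X)$ over $\cC$.

Consider the square of Poincar\'e $\infty$-categories
\[
\begin{tikzcd}
S_n\cC\ar[r]\ar[d]&\Hyp(S_l\cC)\ar[d]\\
S_3\cC\ar[r]&\Hyp(S_1\cC)
\end{tikzcd}
\]
induced by the subsets $\{0,\dots,l\}$, $\{0,l,l+1,n\}$ and $\{0,l\}$ of $[n]$. It is a pullback on underlying $\infty$-categories, because a filtration of length $n$ is a filtration of length $3$ together with filtrations of length $l$ on its outer graded pieces. The left map is an equivalence on linear parts by Lemma \ref{linearQ}, and the linear parts on the right vanish. By \eqref{linear} the square is thus a pullback in $\Catp$. Applying $\Pn$ shows that $\Cob_{X/}\to\cC$ is a right fibration.

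It therefore suffices to compare maximal subspaces, and we recall the argument. Let $X\leftarrow V\to Y$ be a span and $T=\fib(V\to Y)$. By \cite[Section 1.1]{CDH1},
\[
\Phi(Y)\simeq\fib\big(\Phi(V)\to\Phi(T)\times_{B(T,T)}B(V,T)\big).
\]
So an extension of $\xi$ to a form on the span consists of a nullhomotopy of $\xi|_T$ and a map $V\to T^\perp$ under $T$ and over $X$. The extension is Poincar\'e exactly when this map is an equivalence. Hence each surgery datum comes from a contractible space of cobordisms, and $X_T=T^\perp/T$. This gives \eqref{result}. The last claim follows from the description of the handles of a $2$-simplex.
\end{proof}

\subsection{Surgery on objects}

Now assume that $\cC$ has a Poincar\'e heart structure. Let $\Cob^{\geq0}$ and $\Cob^{\leq-1}$ be the wide subcategories of $\Cob$ whose morphisms have handle in $\cC_{\geq0}$ and in $\cC_{\leq-1}$ respectively.

\begin{proposition}\label{contractible}
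Let $p\leq-1$ and let $(X,\xi)$ be a Poincar\'e object with $X\in\cC_{\geq p}$. Let $\cU\subset\Surg(X)$ be the subcategory whose objects satisfy
\[
T\in\cC_{\leq-1},\qquad X/T\in\cC_{\geq p+1},
\]
and whose morphisms are those with cofiber in $\cC_{\leq-1}$. Then $\cU$ is weakly contractible.
\end{proposition}

\begin{proof}
Every $T\in\cU$ lies in $\cC_{[p,-1]}$, being the fiber of $X\to X/T$. We begin with two observations.

(a) \emph{If $R\in\cC_{[p,-1]}$, a surgery datum $T\oplus R$ whose restriction to $T$ lies in $\cU$ lies in $\cU$.} Indeed, $X/(T\oplus R)$ is an extension of $\Sigma R$ by $X/T$.

(b) \emph{For every map $M\to X$ with $M\in\cC_{\leq-1}$ there is $S\in\cU$ such that $S\to X$ factors through $M^\perp$.} Since $DM\in\cC_{\geq1}$, we have $M^\perp\in\cC_{\geq p}$. By Remark \ref{covers} there is a map $S=\Sigma^pP\to M^\perp$ with $P\in\cC^\hrt$ and cofiber in $\cC_{\geq p+1}$. This remains true after precomposing with a fibration $P'\to P$. So by Lemma \ref{efface} we may assume that $\xi|_S$ is null, and we choose a nullhomotopy. Finally, $X/S$ is an extension of $DM$ by $M^\perp/S$, so it lies in $\cC_{\geq p+1}$.

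By (b) with $M=0$, the $\infty$-category $\cU$ is not empty. Using Kan's $\mathrm{Ex}^\infty$, every map from a sphere to $|\cU|$ is represented by a functor from a finite poset. So it suffices to show that every functor $T\colon I\to\cU$ from a finite poset is connected to a constant functor by natural transformations in $\cU$.

Define $T'\colon I\to\cC$ by $T'_i=\bigoplus_{j\leq i}T_j$. This is the left Kan extension of the restriction of $T$ to the discrete set underlying $I$, so there is a counit $\epsilon\colon T'\to T$. Pull the surgery data back along $(\id,\epsilon)\colon T\oplus T'\to T$. The summand inclusions become natural transformations
\[
T\longrightarrow T\oplus T'\longleftarrow T'
\]
of functors $I\to\Surg(X)$. All objects here lie in $\cU$ by (a). All transition maps and components have cofiber in $\cC_{\leq-1}$. So this is a zigzag in $\cU$.

The colimit of $T'$ in $\cC$ is $M=\bigoplus_{j\in I}T_j$, which still lies in $\cC_{\leq-1}$. Apply (b) to the induced map $M\to X$ to obtain $S$. We have
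\[
\lim_{i\in I^\op}\Phi(T'_i\oplus S)\simeq\lim_{i\in I^\op}\Phi(T'_i)\ \oplus\ B(M,S)\ \oplus\ \lim_{i\in I^\op}\Phi(S).
\]
Each of the three components of the restriction of $\xi$ has a nullhomotopy. The first is given by the surgery data $T'$, the second by the factorization of $S\to X$ through $M^\perp$, and the third by the surgery datum $S$. Together they lift $T'\oplus S$ to a functor $I\to\Surg(X)$ which restricts to the given data on both summands. By (a) we obtain a zigzag
\[
T'\longrightarrow T'\oplus S\longleftarrow S
\]
in $\cU$, and its last term is constant.
\end{proof}

\begin{theorem}\label{objects}
The simplicial space $\Pn\,\cQ_\bullet(\cC^\hrt)$ is the nerve of the full subcategory of $\Cob^{\geq0}$ on the objects in $\cC^\hrt$. The inclusion induces an equivalence $\W(\cC^\hrt)\simeq|\Cob^{\geq0}|$.
\end{theorem}

\begin{proof}
Consider a morphism $X\to X_T$ with $T\in\cC_{\geq0}$ and $X,X_T\in\cC^\hrt$. Then $T^\perp=\fib(X\to DT)$ and $T=\fib(T^\perp\to X_T)$ lie in $\cC_{\leq0}$. So $T\in\cC^\hrt$, which proves the first claim.

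Reversing spans, by means of $\Tw[l]\cong\Tw([l]^\op)$, gives an equivalence $\Cob^\op\simeq\Cob$ which is the identity on objects. It replaces a handle $T$ by $\fib(T^\perp\to X)=\Omega DT$. It thus identifies $(\Cob^{\geq0})^\op$ with $\Cob^{\leq-1}$, and we may work with the latter.

For $p\leq0$ let $\Cob_p\subset\Cob^{\leq-1}$ be the full subcategory on the objects in $\cC_{\geq p}$. These subcategories exhaust $\Cob^{\leq-1}$ by boundedness. By self-duality the objects of $\Cob_0$ are those in the heart. So it suffices to show that $\Cob_{p+1}\subset\Cob_p$ is a weak homotopy equivalence for $p\leq-1$.

Let $X\in\Cob_p$. For a surgery datum $T\in\cC_{\leq-1}$ we have $\Omega DT\in\cC_{\geq0}\subset\cC_{\geq p+1}$. By \eqref{result}, $X_T$ lies in $\cC_{\geq p+1}$ if and only if $X/T$ does. Proposition \ref{slice} now identifies $\Cob_{p+1}\times_{\Cob_p}(\Cob_p)_{X/}$ with the $\infty$-category $\cU$ of Proposition \ref{contractible}. Quillen's Theorem A finishes the proof.
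\end{proof}

\section{Comparison of hermitian \texorpdfstring{$K$}{K}-theory spaces}

It remains to remove the restriction on morphisms from Theorem \ref{objects}, which we do by additivity.

The functor $\W$ preserves finite products, so orthogonal sum makes it a functor to $\mathbb E_\infty$-monoids. These are grouplike, because the diagonal is a surgery datum on $(X,\xi)\oplus(X,-\xi)$ with result $0$. We therefore regard $\W$, like $\BK$, as a functor to connective spectra.

\subsection{A variant of additivity}

Let $\cC$ be a Poincar\'e $\infty$-category and let $\cA,\cB\subset\cC$ be extension-closed, with $D\cA=\cA$. Let $\cQ_l(\cA,\cB)\subset\cQ_l\cC$ consist of the $A$ with
\[
\gr_aA\in\cB\quad(a\leq l),\qquad\gr_{l+1}A\in\cA,\qquad\gr_aA\in D\cB\quad(a\geq l+2).
\]
This subcategory is closed under extensions and the duality.

\begin{lemma}\label{additivity}
The graded pieces $\gr_{l+1}$ and $\gr_1,\dots,\gr_l$ induce an equivalence
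\[
\W(\cQ_l(\cA,\cB))\simeq\W(\cA)\times\BK(\cB)^l.
\]
\end{lemma}

\begin{proof}
Let $l\geq1$, $n=2l+1$, $\cG=\cQ_l(\cA,\cB)$ and $\cG'=\cQ_{l-1}(\cA,\cB)$. Let $d\colon\cG\to\cG'$ discard the two outer graded pieces, and let $s\colon\cG'\to\cG$ insert zeros in their place. Both are maps in $\Wald$. Let $\iota\colon\cB\to\cG$ be the exact functor placing an object in $\gr_1$. By induction it suffices to show that
\[
\pi=(d,\gr_1)\colon\W(\cG)\to\W(\cG')\times\BK(\cB)
\]
is an equivalence.

The Poincar\'e functor $\Hyp(\cC)\to\cQ_l\cC$ given by $(T,T')\mapsto\iota T\oplus D\iota T'$ restricts to $\cB\times\cB^\op\to\cG$. It induces a map $h\colon\BK(\cB)\simeq\W(\cB\times\cB^\op)\to\W(\cG)$. Since $\pi s=(\id,0)$ and $\pi h=(0,\id)$, the map $\pi$ is surjective on homotopy groups.

For injectivity let $\varphi\colon[3]\to[n]$ have the values $0,1,n-1,n$, and write $\med$ for the median. The map
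\[
\Ar[3]\times\Ar[n]\to\Ar[n],\qquad((a,b),(i,j))\mapsto\big(\med(\varphi a,i,\varphi b),\med(\varphi a,j,\varphi b)\big)
\]
is monotone and preserves the dualities. Restriction along it sends $A$ to a diagram $\mu A\colon\Ar[3]\to S_n\cC$, where $\gr_t((\mu A)_{a,b})$ is $\gr_tA$ if $\varphi a<t\leq\varphi b$ and is zero otherwise. Checking exactness on graded pieces, we obtain a map $\mu\colon\cG\to S_3\cG$ in $\Wald$. Evaluation at $(0,3)$ is a retraction of $\mu$. So by Theorem \ref{hsv}(2) the composite
\[
\W(\cG)\xrightarrow{\ \mu\ }\W(S_3\cG)\simeq\W(\cG)\times\BK(\cG)
\]
is injective on homotopy groups. It factors through $\pi$, since $\gr_2\mu=sd$ in $\Wald$ and $\gr_1\mu=\iota\gr_1$ as exact functors.
\end{proof}

\subsection{The theorem of the heart}

\begin{theorem}\label{heart}
If $\cC$ has a Poincar\'e heart structure, then $\W(\cC^\hrt)\to\W(\cC)$ is an equivalence.
\end{theorem}

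\begin{proof}
Consider the bisimplicial space $Z_{k,l}=\Pn\,\cQ_k\cQ_l\cC\simeq\Pn\,\cQ_l\cQ_k\cC$. A point of it has graded pieces $\gr_{a,b}$ for $1\leq a\leq2k+1$ and $1\leq b\leq2l+1$, and
\begin{equation}\label{selfdual}
\gr_{a,b}\simeq D\gr_{2k+2-a,\,2l+2-b}.
\end{equation}
Let $Y_{k,l}\subset Z_{k,l}$ be the union of the components on which $\gr_{a,b}\in\cC_{\geq0}$ for all $a$ and all $b\leq l$. Let $X_{k,l}\subset Y_{k,l}$ be the union of those on which every $\gr_{a,b}$ lies in $\cC^\hrt$. These are bisimplicial subspaces, since $\cC_{\geq0}$ and $\cC^\hrt$ are closed under extensions.

Fix $k$. Then $Y_{k,\bullet}$ is the nerve of $\Cob^{\geq0}$ for the Poincar\'e heart structure on $\cQ_k\cC$ of Lemma \ref{heartQ}, and $X_{k,\bullet}=\Pn\,\cQ_\bullet((\cQ_k\cC)^\hrt)$. So $|X|\to|Y|$ is an equivalence by Theorem \ref{objects}.

Now fix $l$ instead. By \eqref{selfdual} we have $Y_{\bullet,l}=\Pn\,\cQ_\bullet(\cQ_l(\cC,\cC_{\geq0}))$. By Lemma \ref{additivity} the map $|Y_{\bullet,l}|\to|Z_{\bullet,l}|$ is therefore
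\[
\W(\cC)\times\BK(\cC_{\geq0})^l\to\W(\cC)\times\BK(\cC)^l.
\]
By boundedness, $\cC$ is the colimit of $\cC_{\geq0}\xrightarrow{\Sigma}\cC_{\geq0}\xrightarrow{\Sigma}\cdots$. Additivity for the exact sequence $\id\to0\to\Sigma$ shows that $\Sigma$ acts by $-1$ on $K$-groups. Hence $\BK(\cC_{\geq0})\simeq\BK(\cC)$, and $|Y|\to|Z|$ is an equivalence.

Let $R_k$ be the cofiber of the map of spectra $\W(\cQ_k(\cC^\hrt))\to\W(\cQ_k\cC)$. We have shown that $|X|\simeq|Z|$. Since $\Omega^\infty$ preserves realizations of connective spectra, this means that $|R_\bullet|=0$. On the other hand $\BK(\cC^\hrt)\simeq\BK(\cC)$ by Theorem \ref{stable}. Lemma \ref{additivity}, applied to $\cA=\cB=\cC^\hrt$ and to $\cA=\cB=\cC$, then shows that the last vertex map $R_k\to R_0$ is an equivalence. So is its section, the degeneracy $R_0\to R_k$. Thus $R_\bullet$ is constant, and $R_0\simeq|R_\bullet|=0$.
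\end{proof}

\begin{theorem}\label{spaces}
For every $\cE\in\Wald$ the map $\W(\cE)\to\W(\Env(\cE))$ is an equivalence.
\end{theorem}

\begin{proof}
Let $\cC=\Env(\cE)$. By Proposition \ref{classification} and Theorem \ref{heart} it remains to compare $\cE$ with its weak idempotent completion $\cC^\hrt$. Let $\Cob(\cE)\subset\Cob(\cC^\hrt)\subset\Cob$ be the subcategories whose objects and handles lie in $\cE$ and in $\cC^\hrt$ respectively. By Theorem \ref{envelope}(1) they realize to $\W(\cE)$ and $\W(\cC^\hrt)$.

Let $f\colon I\to\Cob(\cC^\hrt)$ be a functor from a finite poset which sends a subposet $J$ into $\Cob(\cE)$. Choose $U\in\cE$ such that $Z\oplus U\in\cE$ for each of the finitely many objects and handles $Z$ occurring in $f$. Choose also a strictly monotone map $I\to[N]$. There is a chain of hyperbolic objects
\[
\hyp(U^{N+1})\to\hyp(U^{N})\to\dots\to\hyp(U)\to0
\]
in $\Cob(\cE)$ in which every arrow has handle $U$. Its first $N+1$ terms give a functor $g\colon I\to\Cob(\cE)$ with a natural transformation $g\to0$. Every object of $g$, and the handle of $g(i\to i')$ for every $i<i'$, is the sum of $U$ and an object of $\cE$. So the orthogonal sum $f\oplus g$ takes values in $\Cob(\cE)$. The transformation $f\oplus g\to f$ lies in $\Cob(\cE)$ over $J$.

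Taking for $(I,J)$ the iterated subdivisions of $(\Delta^n,\partial\Delta^n)$, we see that every map of pairs $(D^n,S^{n-1})\to(\W(\cC^\hrt),\W(\cE))$ with $n\geq0$ is homotopic through maps of pairs to a map into $\W(\cE)$. So the inclusion is an equivalence.
\end{proof}

\begin{example}
The condition on $\Lambda$ cannot be dropped from Theorem \ref{heart}. Let $\cC$ be the perfect derived $\infty$-category of $\mathbb Q$, with its usual duality and with the finite dimensional vector spaces as heart. Put
\[
\Phi_+=\Phi^s\oplus\hom(-,\Sigma\mathbb Q),\qquad\Phi=\Phi_+\oplus\hom(-,\Sigma^{-1}\mathbb Q).
\]
Both restrict to the same genuine duality on the heart, so $\pi_0\W(\cC^\hrt)\to\LL_0(\cC,\Phi)$ factors through $\LL_0(\cC,\Phi_+)$. A Poincar\'e object $X$ for $\Phi$ comes with maps $\ell_\pm\colon X\to\Sigma^{\pm1}\mathbb Q$, which give a number $\ell_+\circ D\ell_-\in\mathbb Q$. This number is additive. It vanishes if $X$ has a Lagrangian, since $D\ell_-$ then factors through the Lagrangian. So it defines a homomorphism on $\LL_0(\cC,\Phi)$ which vanishes on the image of $\LL_0(\cC,\Phi_+)$. It is non-zero on the hyperbolic symmetric form on $\Sigma\mathbb Q\oplus\Sigma^{-1}\mathbb Q$, with the two projections as $\ell_\pm$. Hence $\W(\cC^\hrt)\to\W(\cC,\Phi)$ is not surjective on components.
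\end{example}

\section{Comparison of real \texorpdfstring{$K$}{K}-theory spectra}

We can now pass to genuine $C_2$-spectra. Such a spectrum is called connective if its underlying spectrum and its fixed points are connective, and $\tau_{\geq0}$ takes the connective cover of both.

\begin{theorem}\label{main}
For every $\cE\in\Wald$ there are natural equivalences of genuine $C_2$-spectra
\[
\KR(\cE)\xrightarrow{\ \simeq\ }\KR(\Env(\cE))\simeq\tau_{\geq0}\KR'(\Env(\cE)).
\]
The geometric fixed points of $\KR(\cE)$ are $\tau_{\geq0}\LL(\Env(\cE))$, so there is a natural fiber sequence
\[
\K(\cE)_{hC_2}\to\KR(\cE)^{C_2}\to\tau_{\geq0}\LL(\Env(\cE)).
\]
\end{theorem}

We first recall what is known for stable input.

\subsection{The stable case}

\begin{theorem}[{\cite[Sections 4.4 and 4.5]{CDH2}}]\label{cdh}
The genuine $C_2$-spectrum $\KR'(\cC,\Phi)$ has the connective spectrum $\K(\cC)$ as underlying spectrum, $\GW(\cC,\Phi)$ as fixed points and $\LL(\cC,\Phi)$ as geometric fixed points. There is a natural equivalence $\KR'(\cC,\Sigma\Phi)\simeq\Sigma^{1-\sigma}\KR'(\cC,\Phi)$, and $\KR'$ sends Poincar\'e--Verdier sequences to fiber sequences.
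\end{theorem}

\begin{theorem}[{\cite[Theorem 7.1]{HSVcomp}}]\label{source}
For Poincar\'e $\infty$-categories $\cC$ there is a natural equivalence $\KR(\cC)\simeq\tau_{\geq0}\KR'(\cC)$.
\end{theorem}

\begin{remark}\label{truncation}
No truncation is displayed in \cite{HSVcomp}. There $\KR'$ is built from the Grothendieck--Witt \emph{space}, and so denotes the connective cover of the spectrum of \cite{CDH2}. With our notation the truncation is needed exactly when some negative $L$-group is non-zero.
\end{remark}

\subsection{Comparison}

\begin{proof}[Proof of Theorem \ref{main}]
The unit $\cE\to\Env(\cE)$ induces an equivalence on $\BK$ by Theorem \ref{stable}(4), and on $\W$ by Theorem \ref{spaces}. By Theorem \ref{hsv}(1) it induces an equivalence on the underlying spectrum and on the fixed points of $\KR$. This gives the first equivalence, and Theorem \ref{source} gives the second.

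The geometric fixed points of $\tau_{\geq0}\KR'$ are the cofiber of $\K_{hC_2}\to\tau_{\geq0}\GW$. This spectrum is connective and maps to $\LL$ with cofiber $\tau_{<0}\GW$. Hence it is $\tau_{\geq0}\LL$.
\end{proof}

\subsection{Shifts and negative degrees}

Write $\Env(\cE)=(\cC,\Phi)$. For $m\in\mathbb Z$ put $a=\min(0,m)$ and $b=\max(0,m)$. Let $\cE^{[m]}$ be $\cC_{[a,b]}$ with the genuine duality restricted from $(\cC,\Sigma^m\Phi)$. For $m\neq0$ this is in general neither split exact nor an ordinary category, even if $\cE$ is both.

\begin{theorem}\label{shifts}
For every $m\in\mathbb Z$ we have
\[
\KR(\cE^{[m]})\simeq\tau_{\geq0}\big(\Sigma^{m-m\sigma}\KR'(\Env(\cE))\big),\qquad\pi_0\W(\cE^{[m]})\cong\LL_{-m}(\Env(\cE)).
\]
Moreover $\KR'(\Env(\cE))\simeq\colim_{m\geq0}\Sigma^{m\sigma-m}\KR(\cE^{[m]})$.
\end{theorem}

\begin{proof}
Since $a\leq b$, the pair $(\cC_{\geq a},\cC_{\leq b})$ is a bounded heart structure with heart $\cC_{[a,b]}$. Since $a+b=m$, the duality $\Sigma^mD$ of $\Sigma^m\Phi$ exchanges its halves. By Remark \ref{covers}, every object of $\cC_{[a,b]}$ receives a fibration from some $\Sigma^aP$ with $P\in\cC^\hrt$. On such objects the linear part is $\Sigma^m\Lambda(\Sigma^aP)=\Sigma^b\Lambda(P)$. As $b\geq0$, its negative homotopy classes are killed by fibrations $P'\to P$. So we have a Poincar\'e heart structure, and $\Env(\cE^{[m]})\simeq(\cC,\Sigma^m\Phi)$ by Proposition \ref{classification}.

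The first formula now follows from Theorems \ref{main} and \ref{cdh}. The second follows from Theorem \ref{heart}, because $\pi_0\W(\cC,\Sigma^m\Phi)$ is the cobordism group $\LL_{-m}(\cC,\Phi)$.

Put $M=\KR'(\cC,\Phi)$ and $M_m=\Sigma^{m\sigma-m}\KR(\cE^{[m]})$. We have obtained maps $M_m\to M$. They are equivalences on underlying spectra, and by Theorem \ref{main} they induce $\tau_{\geq-m}\LL\to\LL$ on geometric fixed points. The spectrum $\Sigma^{(m+1)(1-\sigma)}M_m$ has connective underlying spectrum and connective geometric fixed points, so it is connective. Hence $M_m\to M$ factors uniquely through $M_{m+1}$. The resulting map $\colim_mM_m\to M$ is an equivalence on underlying spectra and on geometric fixed points.
\end{proof}

\subsection{Resolution and localisation}

An extension-closed subcategory $\cA\subset\cE$ is \emph{left special} if for every fibration $Y\to X$ in $\cE$ with $X\in\cA$ there is a map $X'\to Y$ such that $X'\to X$ is a fibration in $\cA$. In this case $\St(\cA)\to\St(\cE)$ is fully faithful \cite[Theorem 1.2]{SW}.

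\begin{corollary}\label{localisation}
Let $\cE\in\Wald$, and let $\cA\subset\cE$ be left special and closed under the duality, with the restricted genuine duality.
\begin{enumerate}
\item If $\St(\cA)=\St(\cE)$, then $\KR(\cA)\to\KR(\cE)$ is an equivalence.
\item If $\St(\cA)$ is closed under retracts in $\St(\cE)$ and $\cA\to\cE\to\cB$ is a cofiber sequence in $\Wald$, then
\[
\KR(\cA)\to\KR(\cE)\to\KR(\cB)
\]
is a fiber sequence in the $\infty$-category of connective genuine $C_2$-spectra.
\end{enumerate}
\end{corollary}

The retract condition in (2) holds for the Keller inclusions of \cite{HM}, since $\St$ sends Keller sequences to Verdier sequences.

\begin{proof}
The Poincar\'e structure of $\Env(\cE)$ is locally connective on $\cE$, by Theorem \ref{envelope}(1) and Lemma \ref{sheafify}(3). Since $\cA$ is left special, it is also locally connective on $\cA$. By Corollary \ref{recognition} it restricts to the Poincar\'e structure of $\Env(\cA)$. So (1) follows from Theorem \ref{main}.

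In (2) it follows that $\Env(\cA)\to\Env(\cE)$ is a Poincar\'e--Verdier inclusion \cite[Section 1.1]{CDH2}. Its cofiber is $\Env(\cB)$, because $\Env$ is a left adjoint. Apply $\KR'$, pass to connective covers and use Theorem \ref{main}.
\end{proof}

\end{document}
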